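# A short proof that iterated extension preserves maximal and minimal polynomial ideal norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando and Galicer proved that the iterated extension of a homogeneous polynomial to an ultrapower preserves every maximal ideal norm. We prove this in under a page, directly from the definitions. The proof takes limits in the finite-dimensional space of polynomials on a finite-dimensional subspace. It needs neither the inductive selection of operators used in the known proofs nor the duality between polynomial ideals and tensor norms. We also show that the companion theorem for minimal ideals, previously deduced from the maximal case, follows from compactness alone. Both proofs apply unchanged to $p$-Banach ideals.

## 1. Introduction

### The theorem

All spaces are Banach spaces over $\mathbb K=\mathbb R$ or $\mathbb C$, and $n\ge1$ is fixed. Let $\mathcal P^n(E)$ be the space of continuous scalar $n$-homogeneous polynomials on $E$. For $P\in\mathcal P^n(E)$, let $A$ be the symmetric $n$-linear form with $P(x)=A(x,\dots,x)$.

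Let $\mathfrak U$ be an ultrafilter on a set $I$. Limits over indices in $I$ are always taken along $\mathfrak U$. The ultrapower $E_{\mathfrak U}$ consists of the bounded families $(z_i)_{i\in I}$ in $E$, modulo those with $\lim_i\|z_i\|=0$. Its norm is $\|(z_i)_{\mathfrak U}\|=\lim_i\|z_i\|$. Constant families give an isometric embedding $h:E\to E_{\mathfrak U}$. The *iterated extension* $\overline P\in\mathcal P^n(E_{\mathfrak U})$ is defined by
$$
\overline P\big((z_i)_{\mathfrak U}\big)=\lim_{i_1}\cdots\lim_{i_n}A(z_{i_1},\dots,z_{i_n}).
$$
It satisfies $\overline P\circ h=P$.

A *Banach ideal* $\mathcal Q$ assigns to each $E$ a subspace $\mathcal Q(E)\subset\mathcal P^n(E)$ with a complete norm. One requires that $t\mapsto t^n$ have norm one in $\mathcal Q(\mathbb K)$, and that
$$
\|P\circ T\|_{\mathcal Q}\le\|P\|_{\mathcal Q}\|T\|^n
\qquad\big(P\in\mathcal Q(E),\ T\in\mathcal L(F,E)\big).\tag{I}
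$$
Here and below, $\|P\|_{\mathcal Q}=\infty$ if $P$ is not in the ideal. The ideal is *maximal* if
$$
\|P\|_{\mathcal Q}=\sup\{\|P|_M\|_{\mathcal Q}: M\subset E,\ \dim M<\infty\}
\qquad\big(P\in\mathcal P^n(E)\big).\tag{M}
$$
It is *minimal* if $\|P\|_{\mathcal Q}=\inf\|S\|_{\mathcal Q}\|T\|^n$. The infimum runs over all factorizations $P=S\circ T$ with $S\in\mathcal Q(F)$ and $T:E\to F$ approximable, that is, a norm limit of finite rank operators.

**Theorem 1** (Carando–Galicer [2, Theorems 3.3 and 3.7]). *Let $P\in\mathcal P^n(E)$ and let $\mathfrak U$ be any ultrafilter.*

*(a) If $\mathcal Q$ is maximal, then $\|\overline P\|_{\mathcal Q}=\|P\|_{\mathcal Q}$. In particular, $P\in\mathcal Q(E)$ if and only if $\overline P\in\mathcal Q(E_{\mathfrak U})$.*

*(b) If $\alpha$ is a finitely generated s-tensor norm and $P\in(\widetilde\otimes^{n,s}_\alpha E)'$, then $\overline P\in(\widetilde\otimes^{n,s}_\alpha E_{\mathfrak U})'$, with the same norm.*

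*(c) The conclusion of (a) also holds if $\mathcal Q$ is minimal.*

Parts (a) and (b) are the two forms of the main theorem of [2]. The terms in (b) are recalled in Section 3.

### Previous results and proofs

Aron and Berner [1] extended polynomials to the bidual. Davie and Gamelin [4] proved that this extension preserves the supremum norm. Ultrapower extensions and their supremum norms were studied by Dineen and Timoney [5] and by Lindström and Ryan [11]. Floret and Hunfeld [7] represented maximal ideals as duals of tensor products. They also proved the analogue of (a) for the *uniterated* extension $(z_i)_{\mathfrak U}\mapsto\lim_iP(z_i)$.

The proof of (a) in [2] follows the method of [4] and has four stages.

1. The representation theorem of [7] reduces (a) to an estimate against a tensor $\sum_k z_k^{\otimes n}$.
2. Operators $R_1,\dots,R_m$ are selected inductively, using the local determination of ultrapowers. Each must satisfy conditions involving the tuples of previously selected operators. A telescoping estimate then gives $A(R_{j_1}z_k,\dots,R_{j_n}z_k)\approx\overline P(z_k)$ for all $k$ and all distinct $j_1,\dots,j_n$.
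3. The selected operators are averaged, and the terms with repeated indices are shown to be negligible.
4. The approximation is converted into a tensor norm estimate.

Part (c) is deduced there from (a), from Floret's identity $\mathcal Q=(\mathcal Q^{\max})^{\min}$ for minimal ideals [6], and from a lemma on ultrapowers of approximable operators.

The simplest later argument I know is that of Carando and Galicer [3, Lemmas 2.2, 2.4 and 2.5]. It treats the bidual version of (b). Local reflexivity makes the approximations in stage 2 exact, but stages 2–4 remain. The authors describe that proof as "much more complicated" than its counterpart for full two-fold tensor products.

### What is new

The contribution of this note is the proof. It rests on the formula
$$
\overline P\big((z_i)_{\mathfrak U}\big)=\lim_{m\to\infty}\ \lim_{i_1}\cdots\lim_{i_m}P\Big(\frac{z_{i_1}+\dots+z_{i_m}}m\Big).
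$$
We read this as a limit of *polynomials* on a finite-dimensional subspace, where the ideal norm is continuous.

- **Stages 1, 2 and 4 disappear.** No operators have to be selected, because the terms with distinct indices equal $\overline P$ by its very definition. No test vectors or tensors occur. The proof of (a) uses only elementary properties of finite-dimensional spaces and ultrafilter limits.
- **The minimal case becomes independent of the maximal case.** Its proof uses none of the three results listed above.
- **The triangle inequality for $\|\cdot\|_{\mathcal Q}$ is not needed.** Hence (a) and (c) also hold for $p$-Banach ideals, $0<p<1$, whose quasi-norms need not be dual norms.

The idea of averaging and discarding repeated indices (stage 3) is retained, and is due to Davie and Gamelin [4]. Iterated limits of sums are familiar from the convolution of types of Krivine and Maurey [10]. The lifting used in the proof of (a) is the easy part of local determination [8, Proposition 6.1], and we prove it where it is used.

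## 2. Maximal ideals

If $\dim M<\infty$, then $\mathcal P^n(M)$ is finite-dimensional, and its topology is that of pointwise convergence. It is spanned by $n$-th powers of linear forms, so it equals $\mathcal Q(M)$. Therefore
$$
\|\cdot\|_{\mathcal Q}\ \text{ is finite and continuous on }\ \mathcal P^n(M).\tag{C}
$$

Write
$$
L_m=\lim_{i_1}\cdots\lim_{i_m}.
$$
By compactness, $L_m$ is defined on every bounded function from $I^m$ to a finite-dimensional normed space. Like each single limit, it is linear, preserves non-strict inequalities, and commutes with continuous functions on that space.

**Lemma 2.** *Let $P\in\mathcal Q(E)$ and $\dim M<\infty$. Let $(R_i)_{i\in I}$ be a bounded family in $\mathcal L(M,E)$ with $\lim_i\|R_i\|\le1$. Then the polynomial*
$$
q(z)=L_n\,A(R_{i_1}z,\dots,R_{i_n}z)\qquad(z\in M)
$$
*satisfies $\|q\|_{\mathcal Q}\le\|P\|_{\mathcal Q}$.*

*Proof.* Define
$$
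q_m=L_m\Big[P\circ\frac{R_{i_1}+\dots+R_{i_m}}m\Big]\in\mathcal P^n(M).
$$
By (C) and (I),
$$
\|q_m\|_{\mathcal Q}\le\|P\|_{\mathcal Q}\;L_m\Big(\frac{\|R_{i_1}\|+\dots+\|R_{i_m}\|}m\Big)^{n}\le\|P\|_{\mathcal Q}.
$$
By (C) again, it suffices to show that $q_m(z)\to q(z)$ for each $z\in M$. Multilinearity gives
$$
q_m(z)=\frac1{m^n}\sum_{k_1,\dots,k_n=1}^m L_m\,A\big(R_{i_{k_1}}z,\dots,R_{i_{k_n}}z\big).
$$
Every summand with $k_1,\dots,k_n$ distinct equals $q(z)$. Indeed, $A$ is symmetric, so we may reorder its arguments to have $k_1<\dots<k_n$. Deleting the $m-n$ limits whose variables do not occur then leaves the definition of $q(z)$. No limits are interchanged.

There are at most $\binom n2m^{n-1}$ other summands. Each of them, like $q(z)$, has modulus at most $c=\|A\|\sup_i\|R_iz\|^n$. Hence
$$
|q_m(z)-q(z)|\le\frac{n(n-1)c}{m}\longrightarrow0.\qquad\blacksquare
$$

*Proof of Theorem 1(a).* Since $P=\overline P\circ h$, property (I) gives $\|P\|_{\mathcal Q}\le\|\overline P\|_{\mathcal Q}$.

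For the reverse inequality we may assume $P\in\mathcal Q(E)$. Let $M\ne\{0\}$ be a finite-dimensional subspace of $E_{\mathfrak U}$. Choose a representing family for each vector of a basis of $M$, and extend linearly. This gives a bounded family of operators $R_i:M\to E$ with $z=(R_iz)_{\mathfrak U}$ for all $z\in M$.

Take unit vectors $u_i\in M$ with $\|R_iu_i\|=\|R_i\|$. The unit sphere of $M$ is compact, so $u=\lim_iu_i$ exists, and
$$
\lim_i\|R_i\|=\lim_i\|R_iu_i\|=\lim_i\|R_iu\|=\|u\|=1.
$$
Lemma 2 therefore applies, and its polynomial $q$ is $\overline P|_M$. Thus $\|\overline P|_M\|_{\mathcal Q}\le\|P\|_{\mathcal Q}$. Take the supremum over $M$ and use (M). $\blacksquare$

## 3. The tensor form

Section 2 used only properties (I), (M) and (C) of the function $\|\cdot\|_{\mathcal Q}$. To prove (b), we check them for the dual norm of $\alpha$.

An *s-tensor norm* assigns to each $E$ a norm $\alpha(\,\cdot\,;E)$ on the symmetric tensor power $\otimes^{n,s}E$. This norm lies between the symmetric injective and projective norms and has the metric mapping property
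$$
\alpha(T^{\otimes n}w;E)\le\|T\|^n\alpha(w;F)\qquad\big(T\in\mathcal L(F,E),\ w\in\otimes^{n,s}F\big).
$$
It is *finitely generated* if $\alpha(w;E)=\inf_M\alpha(w;M)$, where $M$ runs over the finite-dimensional subspaces of $E$ with $w\in\otimes^{n,s}M$.

Polynomials act on tensors by $\langle P,x^{\otimes n}\rangle=P(x)$. The dual of the completion $\widetilde\otimes^{n,s}_\alpha E$ consists of those $P$ for which the dual norm
$$
\|P\|_*=\sup\{|\langle P,w\rangle|:\alpha(w;E)<1\}
$$
is finite.

*Proof of Theorem 1(b).* Since $\langle P\circ T,w\rangle=\langle P,T^{\otimes n}w\rangle$, the metric mapping property gives (I) for $\|\cdot\|_*$. Finite generation says that the open unit ball of $\otimes^{n,s}_\alpha E$ is the union of the open unit balls of the spaces $\otimes^{n,s}_\alpha M$. This gives (M). Finally, $\|\cdot\|_*$ is a norm on each finite-dimensional space $\mathcal P^n(M)$, which gives (C). So Section 2 applies to $\|\cdot\|_*$. $\blacksquare$

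## 4. Minimal ideals

A compact operator extends to the ultrapower with values in its *original* target space. So in a factorization $P=S\circ T$, the polynomial $S$ does not have to be extended at all.

*Proof of Theorem 1(c).* Let $P=S\circ T$ with $S\in\mathcal Q(F)$ and $T:E\to F$ approximable. Since $T$ is compact, the norm limit
$$
\widehat T\big((z_i)_{\mathfrak U}\big)=\lim_iTz_i
$$
exists in $F$. It defines an operator $\widehat T:E_{\mathfrak U}\to F$ with $\|\widehat T\|\le\|T\|$. Let $B$ be the symmetric form of $S$. For $z=(z_i)_{\mathfrak U}$, continuity of $B$ gives
$$
\overline P(z)=L_n\,B(Tz_{i_1},\dots,Tz_{i_n})=S(\widehat Tz).\tag{1}
$$
By (I), $\|\overline P\|_{\mathcal Q}\le\|S\|_{\mathcal Q}\|T\|^n$. Taking the infimum over factorizations gives $\|\overline P\|_{\mathcal Q}\le\|P\|_{\mathcal Q}$. The reverse inequality follows from $P=\overline P\circ h$. $\blacksquare$

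## 5. The bidual and other consequences

Theorem 1 is now proved. The corollaries in [2] follow from the same arguments, without constructing an embedding of $E''$ into an ultrapower.

The value $AB(P)(z)$ of the Aron–Berner extension at $z\in E''$ is obtained by applying $z$ to $A$ one variable at a time, starting with the last. Consequently, if a bounded family $(z_i)$ in $E$ converges weak\* to $z$ along an ultrafilter, then
$$
AB(P)(z)=L_n\,A(z_{i_1},\dots,z_{i_n}).\tag{2}
$$

For the next corollary we use the following weak form of the principle of local reflexivity [9], which is a statement about linear operators. *Given a finite-dimensional subspace $M\subset E''$, a finite set $N\subset E'$ and $\varepsilon>0$, there is an operator $R:M\to E$ with $\|R\|\le1+\varepsilon$ and $x'(Rz)=z(x')$ for all $z\in M$ and $x'\in N$.*

**Corollary 3** ([2, Corollaries 3.4 and 3.8]). *The Aron–Berner extension preserves every maximal or minimal ideal norm. It also preserves the dual norm of every finitely generated s-tensor norm.*

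*Proof.* Since $AB(P)|_E=P$, we only need to bound the norm of $AB(P)$ by that of $P$. We may assume the latter is finite.

In the maximal and tensor cases, fix a finite-dimensional $M\subset E''$. For each pair $i=(N,\varepsilon)$ with $0<\varepsilon\le1$, take an operator $R_i$ as above. Direct the pairs by increasing $N$ and decreasing $\varepsilon$, and take an ultrafilter containing all tails. Then $\lim_i\|R_i\|\le1$, and $R_iz\to z$ weak\* for each $z\in M$. By (2), the polynomial $q$ of Lemma 2 is $AB(P)|_M$. Now apply Lemma 2 and (M).

In the minimal case, let $P=S\circ T$ as in Section 4, and let $z\in E''$. By Goldstine's theorem, $z$ is the weak\* limit along an ultrafilter of a bounded family $(z_i)$ in $E$. By compactness, $(Tz_i)$ has a norm limit in $F$, and this limit must be $T''z$. Thus $T''$ maps $E''$ into $F$, and (1) and (2) give $AB(P)=S\circ T''$. Apply (I) and take the infimum over factorizations. $\blacksquare$

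**Corollary 4** ([2, Corollary 3.5]). *If $\alpha$ is finitely generated, the natural maps from $\otimes^{n,s}_\alpha E$ into $\otimes^{n,s}_\alpha E_{\mathfrak U}$ and into $\otimes^{n,s}_\alpha E''$ are isometric.*

*Proof.* Given $w\in\otimes^{n,s}E$, the Hahn–Banach theorem provides $P$ with $\|P\|_*\le1$ and $\langle P,w\rangle=\alpha(w;E)$. By Theorem 1(b),
$$
\alpha(w;E)=\langle\overline P,h^{\otimes n}w\rangle\le\alpha(h^{\otimes n}w;E_{\mathfrak U})\le\alpha(w;E).
$$
For $E''$, use Corollary 3 in the same way. $\blacksquare$

For $0<p<1$, a *$p$-Banach ideal* is defined as in Section 1, with the triangle inequality replaced by
$$
\|P_1+P_2\|_{\mathcal Q}^p\le\|P_1\|_{\mathcal Q}^p+\|P_2\|_{\mathcal Q}^p .
$$
Maximality and minimality are defined by the same formulas as before.

**Corollary 5.** *If $\mathcal Q$ is a maximal or minimal $p$-Banach ideal, then for every $P\in\mathcal P^n(E)$,*
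$$
\|\overline P\|_{\mathcal Q}=\|AB(P)\|_{\mathcal Q}=\|P\|_{\mathcal Q}.
$$

*Proof.* The triangle inequality for $\|\cdot\|_{\mathcal Q}$ entered the proofs only through (C). Let $(b_j)$ be a basis of $\mathcal P^n(M)$. If $q-q'=\sum_jc_jb_j$, then
$$
\big|\,\|q\|_{\mathcal Q}^p-\|q'\|_{\mathcal Q}^p\,\big|\le\sum_j|c_j|^p\|b_j\|_{\mathcal Q}^p .
$$
So (C) still holds, and the proofs of Theorem 1(a), (c) and Corollary 3 apply unchanged. $\blacksquare$
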